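\documentclass[11pt]{amsart}
\usepackage{fullpage,amsmath,amssymb}
\numberwithin{equation}{subsection}
\theoremstyle{definition}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{question}[equation]{Question}
\newcommand{\CC}{\mathbb C}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\cO}{\mathcal O}
\newcommand{\cD}{\mathcal D}
\newcommand{\n}{\mathfrak n}
\newcommand{\Inv}{\operatorname{Inv}}
\newcommand{\Quant}{\operatorname{Quant}}
\newcommand{\Sing}{\operatorname{Sing}}
\newcommand{\DR}{\operatorname{DR}}
\newcommand{\Li}{\operatorname{Li}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\Sp}{\mathsf{Sp}}
\newcommand{\HP}{\mathsf{HP}}
\newcommand{\HH}{\mathsf{HH}}

\title{On the dimension and order of invariant differential
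operators on symplectic manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Let $\Inv_n$ be Mathieu's space of $n$-linear differential operators on
the functions of a $2d$-dimensional symplectic manifold which commute
with symplectic automorphisms. It contains the $n!$-dimensional space
$\Quant_n$ spanned by leading terms of combinations of star products. We
prove that, for every $d$, the ratio $\dim\Inv_n/n!$ grows at least
exponentially in $n$. Thus almost no invariant operator comes from
quantization. Equivalently, the Brylinski surjection from zeroth Poisson
to zeroth Hochschild homology for $\CC^{2dn}/S_{n+1}$, with coefficients
in all functions, kills all but an exponentially small fraction of its
domain. For $d=1$ we obtain $\dim\Inv_n=n!\,e^{\Theta(n)}$.

We also prove that the top order of $\Quant_n$ is $\Theta(n^{1+1/2d})$,
which settles for $\Quant$ a problem of Ren and Schedler. As a
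consequence, the least degree of a polynomial identity of the Moyal
algebra modulo $\hbar^m$ is $\Theta(m^{2d/(2d+1)})$.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}
This paper is about the size of Mathieu's symplectic operad \cite{Mat}:
how many invariant operators there are, and how large their order can be.

We begin with the definitions. For a symplectic manifold $Y$, let
$\Inv_n(Y)$ be the space of polydifferential operators
$\cO_Y^{\otimes n}\to\cO_Y$ which commute with symplectic automorphisms.
Mathieu proved that it is finite-dimensional and is determined by
$\dim Y$. We therefore work on a complex symplectic vector space $V$ of
dimension $2d\geq2$. There the operators have constant coefficients, and
we write $\Inv_n(V)_{2m}$ for those of total order $2m$.

The main source of invariant operators is quantization. Let $\pi$ be the
Poisson bivector, and let $f\star g$ be the Moyal product, obtained by
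applying $e^{\hbar\pi/2}$ to $f\otimes g$ and multiplying. For nonzero
$c=\sum c_\sigma\sigma\in\CC[S_n]$, the first nonvanishing coefficient in
$\hbar$ of the operator
\[
f_1\otimes\cdots\otimes f_n\mapsto
\sum_\sigma c_\sigma f_{\sigma(1)}\star\cdots\star f_{\sigma(n)}
\]
is invariant. These coefficients span a subspace
$\Quant_n(V)\subseteq\Inv_n(V)$ of dimension $n!$.

Earlier results found the two spaces to be close. Mathieu showed that
they differ for $V=\CC^2$ and $n=5$, where the dimensions are $120$ and
$121$ \cite[\S1.5]{RS}. Ren and Schedler \cite{RS} proved that they have
the same isotypic parts for all representations of $S_{n+1}$ with at most
$2d+1$ cells below the top row. They also proved that, in any fixed
order, $\Inv_n(V)/\Quant_n(V)$ accounts for a fraction $O(n^{-3})$ of the
dimension, and they constructed infinite families of elements of this
quotient. For the related problem of operations on vector fields on the
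line, there are no unexpected operators at all \cite{DMS}.

Our first main result, Theorem \ref{dimthm}, says that the full space
behaves in the opposite way: $\Inv_n(V)$ is larger than $\Quant_n(V)$ by
a factor exponential in $n$. We find the additional operators in orders
comparable to $n^{1+1/2d}$, which results for a fixed order do not reach.

Our second main result, Theorem \ref{ordthm}, shows that $\Quant_n(V)$
ends at this same scale. Its top order was known to lie between a
multiple of $n^{1+1/2d}$ and $n(n-1)$, and the true exponent was asked for
in \cite[\S1.7]{RS}, both for $\Quant$ and for $\Inv$. We prove that for
$\Quant$ the exponent is $1+1/2d$. The problem for $\Inv$ is not resolved
here.

\subsection{A guide to the reader}
All results are stated in \S\S\ref{dimsec}--\ref{hpsec}. Theorem
\ref{dimthm} is proved in \S\ref{dimpf}. The case $V=\CC^2$ needs an
estimate on diagonal coinvariants, which is proved in \S\ref{drpf}.
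Theorem \ref{ordthm} and its corollary are proved in \S\ref{ordpf}.

Throughout, $d$ is fixed, $n\to\infty$, and implied constants may depend
on $d$. The Hilbert series of a graded vector space $X$ is $h(X;t)$, and
$\zeta$ is the Riemann zeta function.

\subsection{Main results on the dimension of $\Inv$}\label{dimsec}
Define
\[
\gamma_1:=1.006,\qquad
\gamma_d:=\frac{(1+1/d)^{2d^2}}{2(d+1)\,\zeta(2d+1)}\quad(d\geq2).
\]
For example, $\gamma_2\approx4.12$. Since $d\log(1+1/d)\geq1-1/2d$, we have
$\gamma_d\geq e^{2d-1}/(2(d+1)\zeta(5))>3$ for all $d\geq2$.

\begin{theorem}\label{dimthm}
Let $\dim V=2d$. Then
\[
\dim\Inv_n(V)\geq(\gamma_d-o(1))^n\,n!.
\]
Moreover, the same bound holds for $\dim\Inv_n(V)_{2m}$, for a suitable
$m=\Theta(n^{1+1/2d})$.
\end{theorem}

\begin{corollary}\label{planecor}
For all large $n$, $\ 1.005^n\,n!\leq\dim\Inv_n(\CC^2)\leq(n+1)^{n-1}$.
In particular, $\dim\Inv_n(\CC^2)=n!\,e^{\Theta(n)}$.
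\end{corollary}

The new part of the corollary is the lower bound. The upper bound comes
from combining Haiman's theorem \cite{Hai} with the Taylor expansion
method of \cite[\S1]{EGPRS}; see Lemma \ref{harlem}.

The proof of the theorem counts generators. The Hamiltonians vanishing to
third order at the origin form a Lie algebra whose enveloping algebra has
subexponential growth, so $\cO_V^{\otimes n}$ needs many generators as a
module over it. (For vector fields on the line, the analogous tensor
products were studied by Feigin and Fuchs \cite{FF}; see also
\cite{FKK}.) Generators are dual to tensor-valued invariant operators, and
contracting two of these gives an element of $\Inv_{2n}(V)$. This last
step loses a factor of two in the growth rate. For $d\geq2$ the loss is
harmless. For $d=1$ we overcome it using the following estimate.

Let $\DR_n$ be the quotient of $\CC[x_1,y_1,\ldots,x_n,y_n]$ by the ideal
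generated by the diagonal $S_n$-invariants without constant term, graded
by total degree. Let $\Li_2(x)=\sum_{j\geq1}x^j/j^2$.

\begin{proposition}\label{drprop}
Fix $\rho>0$ and set $t=\exp(-\sqrt{\rho/n})$. Then
\[
\frac1n\log\frac{h(\DR_n;t)}{n^n}\leq
-\log\rho-\frac{\zeta(3)-\Li_2(e^{-\rho})}{\rho}+o(1).
\]
\end{proposition}

\subsection{The top order of $\Quant$ and polynomial identities}
\label{ordsec}
\begin{theorem}\label{ordthm}
Let $\dim V=2d$. There are constants $c_d,C_d>0$ such that:
\begin{enumerate}
\item[(i)] every element of $\Quant_n(V)$ has order at most
$C_d\,n^{1+1/2d}$;
\item[(ii)] for large $n$, the elements of order at most
$c_d\,n^{1+1/2d}$ form a subspace of dimension at most $2^{-n}n!$.
\end{enumerate}
Hence the top order of $\Quant_n(V)$ is $\Theta(n^{1+1/2d})$.
\end{theorem}

Part (ii) is a dimension count, and the substance is in (i). The theorem
has the following consequence, in the spirit of the Amitsur--Levitzki
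theorem \cite{AL}. Identities on certain subspaces of the Weyl algebra
were considered in \cite{DY}.

\begin{corollary}\label{picor}
The least degree of a nonzero polynomial identity, with complex
coefficients, of the algebra $(\cO_V[\hbar]/(\hbar^m),\star)$ is
$\Theta(m^{2d/(2d+1)})$ as $m\to\infty$.
\end{corollary}

To prove (i), we evaluate a multilinear polynomial on a staircase of $n$
matrix units, as in \cite{AL}. We take these on the space of polynomials
of degree at most $k\approx n^{1/d}$ in $d$ variables. Expressed exactly as
differential operators, matrix units can have order $k$, which only gives
the bound $n^{1+1/d}$. We use matrix units between nearby coherent states,
and approximate them by operators of order $O(\sqrt k)$. The square root
comes from the Chebyshev approximation used by Nisan and Szegedy \cite{NS}
for Boolean functions.

\subsection{Poisson and Hochschild homology}\label{hpsec}
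Write $V=U\oplus U^*$, and let $S_{n+1}$ act on $V^n$ through its
reflection representation. By \cite[\S1.6]{RS}, the inclusion
$\Quant_n(V)\subseteq\Inv_n(V)$ is dual to the degree zero part of the
Brylinski spectral sequence,
\begin{equation}\label{bryl}
\HP_0(\cO_{V^n}^{S_{n+1}},\cO_{V^n})\twoheadrightarrow
\gr\HH_0(\cD_{U^n}^{S_{n+1}},\cD_{U^n}),
\end{equation}
where $\cD$ denotes differential operators. Our two theorems therefore
give:

\begin{corollary}
The dimension of the target of \eqref{bryl} is at most
$(\gamma_d-o(1))^{-n}$ times that of the domain. The map is zero in
degrees greater than $C_d\,n^{1+1/2d}$.
\end{corollary}

We leave the following open.

\begin{question}
Is the top order of $\Inv_n(V)$ also $O(n^{1+1/2d})$? Does
$(\dim\Inv_n(V)/n!)^{1/n}$ converge, and if so, to what?
\end{question}

\section{Proof of Theorem \ref{dimthm} and Corollary \ref{planecor}}
\label{dimpf}
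\subsection{Singular functionals}
Put $D=2d$. Let $\cO=\bigoplus_j\cO_j$ be the algebra of polynomials on
$V$, and let $M=\cO^{\otimes n}$, graded by total degree. An element
$f\in\cO$ acts on $M$ through its Hamiltonian vector field $\xi_f$,
by the Leibniz rule.

Evaluation at the origin identifies constant-coefficient operators of
order $m$ with functionals on $M_m$. By \cite{Mat}, such an operator is
invariant if and only if it commutes with all the $\xi_f$. It
automatically commutes with translations. So it is enough to test
invariance at the origin and for $f\in\cO_{\geq2}$. The condition is then
that the functional kill $\xi_fM$ for all $f\in\cO_{\geq2}$.

Let $\n=\cO_{\geq3}$. It is a positively graded Lie algebra, with
$\cO_{j+2}$ in degree $j$, and $M$ is a graded $\n$-module. Let $\Sing_n$
be the graded dual of $M/\n M$. Since $\cO_2=\mathfrak{sp}(V)$ normalizes
$\n$, the group $\Sp(V)$ acts on $\Sing_n$, and
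\[
\Inv_n(V)=(\Sing_n)^{\Sp(V)}.
\]

We record a dimension count for later use.

\begin{lemma}\label{countlem}
There is $\varepsilon>0$ such that, for large $n$, the part of $M$ of
degree at most $\varepsilon n^{1+1/D}$ has dimension at most $2^{-n}n!$.
\end{lemma}
\begin{proof}
Let $r=\lfloor\varepsilon n^{1+1/D}\rfloor$. For large $n$ we have
$r\geq nD$, and the dimension is
$\binom{r+nD}{nD}\leq(2er/nD)^{nD}\leq(2e\varepsilon/D)^{nD}n^n$. Since
$n^n\leq e^nn!$, any sufficiently small $\varepsilon$ works.
\end{proof}

For $b>0$, set
\[
t_b:=\exp(-b\,n^{-1/D}),\qquad F(b):=-D\log b-\zeta(D+1)\,b^{-D}.
\]
From $h(M;t)=(1-t)^{-nD}$ we get
\begin{equation}\label{hM}
h(M;t_b)=n^n\exp\bigl(n(-D\log b+o(1))\bigr).
\end{equation}

\begin{lemma}\label{genlem}
For every $b>0$ there is a constant $C$ such that the part
$Y_n\subseteq\Sing_n$ of degree at most $Cn^{1+1/D}$ satisfies
\[
h(Y_n;t_b)\geq n^n\exp\bigl(n(F(b)-o(1))\bigr).
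\]
\end{lemma}
\begin{proof}
A graded complement to $\n M$ generates $M$ over $U(\n)$, by induction on
the degree. Hence
\[
h(M;t)\leq h(U(\n);t)\,h(\Sing_n;t),\qquad 0<t<1.
\]
By the PBW theorem,
\[
\log h(U(\n);e^{-\beta})=\sum_{r\geq1}\frac1r\,h(\n;e^{-r\beta}).
\]
Since $\dim\n_j=\binom{j+D+1}{D-1}$ for $j\geq1$, the function
$u^Dh(\n;e^{-u})$ is bounded on $(0,\infty)$ and tends to $1$ as $u\to0$.
By dominated convergence, the last sum is $(\zeta(D+1)+o(1))\beta^{-D}$ as
$\beta\to0$. Taking $\beta=bn^{-1/D}$ and using \eqref{hM}, we obtain the
asserted bound with $\Sing_n$ in place of $Y_n$.

The degrees above $Cn^{1+1/D}$ contribute at most
$e^{-bCn/2}h(M;t_{b/2})$ to $h(\Sing_n;t_b)$. By \eqref{hM}, this is
exponentially smaller than the bound once $C$ is large.
\end{proof}

\subsection{From singular functionals to invariant operators}
\begin{lemma}\label{pairlem}
Let $0<b<b'$, and suppose that a number $F'$ satisfies
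$h(\Sing_n;t_{b'})\leq n^n\exp(n(F'+o(1)))$. Set
\[
s:=F(b)+\frac{b}{b'-b}\bigl(F(b)-F'\bigr).
\]
Then for each $N$ there is $m=O(N^{1+1/D})$ such that
$\dim\Inv_N(V)_{2m}\geq(e^{s+1}/2-o(1))^N\,N!$.
\end{lemma}
\begin{proof}
Take $Y_n$ from Lemma \ref{genlem}. H\"older's inequality gives
\[
h(Y_n;t_b)\leq(\dim Y_n)^{1-b/b'}\,h(Y_n;t_{b'})^{b/b'}.
\]
So $\dim Y_n\geq n^ne^{n(s-o(1))}$. As $Y_n$ occupies polynomially many
degrees, the same bound holds for one graded piece $(\Sing_n)_m$ with
$m\leq Cn^{1+1/D}$.

Write $(\Sing_n)_m=\bigoplus_\lambda V_\lambda^{\oplus a_\lambda}$, with
the $V_\lambda$ irreducible representations of $\Sp(V)$. All weights have
coordinates of absolute value at most $m$. So the number of $\lambda$
which occur is bounded by a polynomial in $m$, and by Weyl's formula so is
each $\dim V_\lambda$. Hence some $a_\lambda$ is at least
$n^ne^{n(s-o(1))}$.

By the Leibniz rule, $(\Sing_n)_m\otimes(\Sing_n)_m\subseteq
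(\Sing_{2n})_{2m}$. Representations of $\Sp(V)$ are self-dual, so the
invariant part of the left side has dimension $\sum a_\lambda^2$.
Therefore
\[
\dim\Inv_{2n}(V)_{2m}\geq n^{2n}e^{2n(s-o(1))}
=(e^{s+1}/2-o(1))^{2n}\,(2n)!.
\]
For odd $N$, use the embedding $\Inv_{2n}(V)_{2m}\hookrightarrow
\Inv_{2n+1}(V)_{2m}$ given by multiplying the output by the new input.
\end{proof}

Whenever $e^{s+1}/2>1$, Lemma \ref{countlem} forces
$m=\Theta(N^{1+1/D})$. So to prove Theorem \ref{dimthm}, it suffices to
find $b,b',F'$ with $e^{s+1}/2\geq\gamma_d$.

\subsection{The case $\dim V\geq4$}
By \eqref{hM}, we may take $F'=-D\log b'$. Choose
$b^D=(d+1)\zeta(D+1)$ and $b'=(1+1/d)b$. Then $b/(b'-b)=d$, and
\[
F(b)=-\log\bigl((d+1)\zeta(D+1)\bigr)-\frac1{d+1},\qquad
F(b)-F'=2d\log(1+1/d)-\frac1{d+1}.
\]
Thus $s+1=2d^2\log(1+1/d)-\log((d+1)\zeta(D+1))$, that is,
$e^{s+1}/2=\gamma_d$.

\subsection{The case $V=\CC^2$}
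Here we need a better upper bound on $\Sing_n$. The argument is that of
\cite[\S1]{EGPRS}, with degrees taken into account.

\begin{lemma}\label{harlem}
Let $V=\CC^2$. Then $\dim\Inv_n(V)\leq\dim\DR_n$, and
$h(\Sing_n;t)\leq(1-t)^{-2}h(\DR_n;t)$ for $0<t<1$.
\end{lemma}
\begin{proof}
Identify a functional $\phi$ on $M_m$ with the polynomial
$\phi(e^{p_1}\otimes\cdots\otimes e^{p_n})$, which has degree $m$ in
$p_1,\ldots,p_n\in V^*$. Let $f\in\cO_{j+1}$ with $j\geq1$, and write
$\xi_f=\sum_a\xi^a\partial_a$. Then $\phi$ kills $\xi_fM$ if and only if
\[
\sum_{i=1}^n\sum_a p_{i,a}\,\xi^a(\partial/\partial p_i)\,\phi=0.
\]
Fix a nonzero $p\in V^*$, substitute $p_i=p+\eta_i$, and let $\bar\phi$ be
the lowest homogeneous component of $\phi$ in the $\eta_i$. The lowest
degree part of the equation is
\[
\sum_{i=1}^n g(\partial/\partial\eta_i)\,\bar\phi=0,\qquad
g:=\sum_ap_a\xi^a=\{f,p\}.
\]
Here $g$ is the derivative of $f$ in a fixed nonzero direction, so it runs
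over all of $\cO_j$.

Passing to the span of lowest components preserves the dimension of a
finite-dimensional space of polynomials, and does not raise degrees. For
$\phi\in\Inv_n(V)$, the element $\bar\phi$ is killed by all diagonal power
sums of positive degree. These generate the diagonal invariants, which
proves the first claim.

For $\phi\in\Sing_n$, the element $\bar\phi$ is killed by the power sums
of degree at least two. Let $I\subset M$ be the ideal they generate. We
get $\dim(\Sing_n)_{\leq m}\leq\dim(M/I)_{\leq m}$ for all $m$.
Multiplying by $t^m$ and summing gives $h(\Sing_n;t)\leq h(M/I;t)$.
Finally, lifts of a homogeneous basis of $\DR_n$ generate $M/I$ over the
polynomial ring in the two linear power sums, so
$h(M/I;t)\leq(1-t)^{-2}h(\DR_n;t)$.
\end{proof}

By this lemma and Proposition \ref{drprop} with $\rho=b'^2$, we may take
\[
F'=F(b')+\Li_2(e^{-b'^2})/b'^2.
\]
Choose $b=1.8$ and $b'=2.2$. We have $\zeta(3)=1.2020569\ldots$ and
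$\Li_2(e^{-4.84})<0.00793$. Hence
\begin{align*}
F(b)&=-1.175573\ldots-0.371005\ldots>-1.5466,\\
F'&<-1.576914-0.248358+0.001639<-1.8236.
\end{align*}
So $s=5.5\,F(b)-4.5\,F'>-0.3001$, and $e^{s+1}/2>e^{0.6999}/2>1.006$.

This proves Theorem \ref{dimthm}, given Proposition \ref{drprop}.
Corollary \ref{planecor} follows from the theorem, Lemma \ref{harlem}, and
Haiman's formula $\dim\DR_n=(n+1)^{n-1}$ \cite{Hai}.

\section{Proof of Proposition \ref{drprop}}\label{drpf}
\subsection{An integral bound}
We use the formula for $h(\DR_n;t)$ conjectured by Haglund and Loehr
\cite{HL}. It is a theorem by \cite{Hai} and \cite{CM}; see also
\cite[Theorem B]{CO}. For $\tau\in S_n$, let $a_j$ be the number of
descents of $\tau$ at or after the position of the letter $j$. The vector
$a=(a_1,\ldots,a_n)$ determines $\tau$. Put
\[
w_j(a):=\#\{i>j:a_i=a_j\}+\#\{i<j:a_i=a_j-1\}+\delta_{a_j,0}.
\]
With both gradings specialized to $t$, the formula reads
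\begin{equation}\label{sched}
h(\DR_n;t)=\sum_{\tau\in S_n}\prod_{j=1}^n t^{a_j}\,
\frac{1-t^{w_j(a)}}{1-t}.
\end{equation}

For $0<t<1$, summing over all $a\in\ZZ_{\geq0}^n$ instead gives an upper
bound. We rewrite that sum as an integral. For $s\in[0,\infty)^n$, let
\[
m_j(s):=\#\{i:s_j-1<s_i<s_j\},
\]
and let $\chi$ be the indicator function of $[0,1)$. If the fractional
parts of $s_1,\ldots,s_n$ are strictly decreasing and
$a_j=\lfloor s_j\rfloor$, then $w_j(a)=m_j(s)+\chi(s_j)$. This region takes
up a fraction $1/n!$ of each unit cube, and the integrand below is
symmetric. Therefore
\begin{equation}\label{intbd}
(1-t)^nh(\DR_n;t)\leq\int_{[0,\infty)^n}\prod_{j=1}^n
t^{\lfloor s_j\rfloor}\bigl(1-t^{m_j(s)+\chi(s_j)}\bigr)\,ds.
\end{equation}

We will bound each factor by an affine function of $m_j$. The resulting
integral is a sum over forests, as in the cluster representation of a
self-exciting process \cite{HO}.

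\begin{lemma}\label{forestlem}
Let $A,B,T\geq0$ be measurable functions on $[0,\infty)$ such that
$T(s)\geq\exp\int_s^{s+1}BT$ for all $s$. Then
\[
\sum_{n\geq0}\frac1{n!}\int_{[0,\infty)^n}\prod_{j=1}^n
\bigl(A(s_j)+B(s_j)m_j(s)\bigr)\,ds\leq\exp\int_0^\infty AT.
\]
\end{lemma}
\begin{proof}
Expand the product. In each term, every $j$ is either a root, with weight
$A(s_j)$, or chooses a parent $i$ with $s_j-1<s_i<s_j$, with weight
$B(s_j)$. Since a parent has a smaller coordinate, this defines a rooted
forest. Define $T_0=1$ and $T_{r+1}(s)=\exp\int_s^{s+1}BT_r$. By the
exponential formula, the forests of depth at most $r$ contribute
$\exp\int AT_r$. By induction $T_r\leq T$. Now let $r\to\infty$.
\end{proof}

\subsection{Choice of the affine functions}
For $\ell>0$, put
\[
\theta=\frac{\ell}{e^\ell-1},\qquad x=(\ell+\theta)e^{-\theta},\qquad
g=\ell(1-\theta).
\]
As $\ell$ increases from $0$ to $\infty$, $\theta$ decreases from $1$ to
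$0$ and $\ell+\theta$ increases, so $x$ increases from $1/e$ to $\infty$.
We regard $\theta$ and $g$ as functions of $x$. We extend them
continuously by $\theta=1$ and $g=0$ for $0<x\leq1/e$. Then
\begin{equation}\label{tangent}
x(1-e^{-\lambda})\leq e^{-\theta}(g+\theta\lambda)
\qquad\text{for all }x>0,\ \lambda\geq0.
\end{equation}
Indeed, for $x>1/e$ we have $xe^{-\ell}=\theta e^{-\theta}$ and
$x(1-e^{-\ell})=\ell e^{-\theta}$. So the right side is the tangent line at
$\lambda=\ell$ to the left side, which is concave. For $x\leq1/e$ the
inequality is clear.

\begin{lemma}\label{Ilem}
The function $I(\rho):=\int_0^\rho g(x)\,dx/x$ satisfies
$I(\rho)\leq\rho-\zeta(3)+\Li_2(e^{-\rho})$.
\end{lemma}
\begin{proof}
Let primes denote derivatives in $\ell$. We have
$\log x=\log\theta+\ell-\theta$ and
$\theta'/\theta=(1-\ell-\theta)/\ell$. These give $(\log x)'=g'/\ell$.
Integrating by parts, for $x>1/e$,
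\[
I(x)=\frac{g^2}{2\ell}+\frac12\int_0^\ell(1-\theta)^2\,d\ell.
\]
Expanding in powers of $e^{-\ell}$ shows that
$\int_0^\infty\theta\,d\ell=\zeta(2)$ and
$\int_0^\infty\theta^2\,d\ell=2\zeta(2)-2\zeta(3)$. As $\ell\to\infty$, we
have $x=\ell+o(1)$ and $g^2/2\ell=\ell/2+o(1)$. So $I(x)-x\to-\zeta(3)$,
and
\[
I(\rho)=\rho-\zeta(3)+\int_\rho^\infty(1-g/x)\,dx.
\]
Taking $\lambda=x$ in \eqref{tangent}, and using $e^u\geq1+u$, gives
\[
g/x\geq e^\theta(1-e^{-x})-\theta\geq1+\log(1-e^{-x}).
\]
Finally, $-\int_\rho^\infty\log(1-e^{-x})\,dx=\Li_2(e^{-\rho})$.
\end{proof}

\subsection{Conclusion}
Let $\beta=\sqrt{\rho/n}$, so that $t=e^{-\beta}$. Write $\theta_s$ and
$g_s$ for the values of $\theta$ and $g$ at $x_s:=\rho e^{-\beta s}$. The
function $\theta_s$ is nondecreasing in $s$. As a function of $\log x$,
$\theta$ is bounded, monotone and continuous, hence uniformly continuous.
So
\[
\delta:=\sup_s(\theta_{s+1}-\theta_s)\to0\quad\text{as }n\to\infty.
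\]
Set $\omega=\rho e^{-\delta-\beta}/\beta$. Then
$\omega t^{\lfloor s\rfloor}\leq e^{-\delta}x_s/\beta$. Applying
\eqref{tangent} with $\lambda=\beta(m+\chi(s))$ and using $\theta_s\leq1$,
we get, for every $m\geq0$,
\[
\omega\,t^{\lfloor s\rfloor}\bigl(1-t^{m+\chi(s)}\bigr)\leq A(s)+B(s)m,
\]
where
\[
A(s):=e^{-\theta_{s+1}}\bigl(g_s/\beta+\chi(s)\bigr),\qquad
B(s):=\theta_se^{-\theta_{s+1}}.
\]
Take $T(s)=e^{\theta_{s+1}}$. Then $B(s)T(s)=\theta_s$ is nondecreasing, so
the hypothesis of Lemma \ref{forestlem} holds. Also
$\int_0^\infty AT=1+I(\rho)/\beta^2$. Thus \eqref{intbd} yields
\[
\frac{\omega^n(1-t)^n}{n!}\,h(\DR_n;t)\leq\exp\bigl(1+nI(\rho)/\rho\bigr).
\]
Since $\omega(1-t)\to\rho$, Stirling's formula gives
\[
\frac1n\log\frac{h(\DR_n;t)}{n^n}\leq
-1-\log\rho+\frac{I(\rho)}\rho+o(1).
\]
Lemma \ref{Ilem} completes the proof. \qed

\section{Proof of Theorem \ref{ordthm} and Corollary \ref{picor}}
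\label{ordpf}
\subsection{Reduction to matrices}
For $c=\sum c_\sigma\sigma\in\CC[S_n]$ and elements $a_i$ of an associative
algebra, put
$c(a_1,\ldots,a_n)=\sum c_\sigma a_{\sigma(1)}\cdots a_{\sigma(n)}$. For the
Moyal product, this operator has the form $\sum_j\hbar^j\phi_j$. Here
$\phi_j$ is a combination of compositions of $j$ copies of $\pi$, each
acting on two of the inputs, followed by multiplication. For $c\neq0$, let
$\nu(c)$ be the least $j$ with $\phi_j\neq0$. The top order of
$\Quant_n(V)$ is $2\max_c\nu(c)$.

Part (ii) of Theorem \ref{ordthm} is immediate from Lemma \ref{countlem}.
For (i), we must show that $\nu(c)=O(n^{1+1/2d})$, uniformly in $c$.

Let $K\geq1$ be an integer, to be chosen in \S\ref{stairsec}, and put
$k=K^2$. Let $H=\Sym^k\CC^{d+1}$, with the Hermitian form inherited from
$(\CC^{d+1})^{\otimes k}$. All norms of operators below are operator norms.
Let $F_\ell\subseteq\End H$ be the span of the products of at most $\ell$
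elements of $\mathfrak{gl}_{d+1}$.

\begin{lemma}\label{vanlem}
If $a_i\in F_{\ell_i}$ and $\sum\ell_i<\nu(c)$, then $c(a_1,\ldots,a_n)=0$.
\end{lemma}
\begin{proof}
Setting one coordinate equal to $1$ identifies $H$ with the polynomials of
degree at most $k$ in $x_1,\ldots,x_d$. There $\mathfrak{gl}_{d+1}$ acts by
differential operators of order at most one with polynomial coefficients.
So $a_i$ is the restriction to $H$ of such an operator of order at most
$\ell_i$.

Symmetrization identifies the algebra of polynomial differential operators
with $\CC[x_1,\ldots,x_d,y_1,\ldots,y_d]$ under the Moyal product at
$\hbar=1$. Order corresponds to degree in the $y$ variables. Each copy of
$\pi$ lowers the total degree in these variables by one. Hence $\phi_j$
vanishes on our inputs for $j>\sum\ell_i$, and $\phi_j=0$ for all smaller
$j$.
\end{proof}

Set $a=d+1$ and $\kappa=2aK$. Call a power series
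$A(z)=\sum_{s\geq0}A_sz^s$ \emph{admissible} if $A_s\in F_{\kappa s}$ for
all $s$ and $\sum2^s\|A_s\|<\infty$. Admissible series form an algebra.

If $f_1,\ldots,f_n$ are admissible, then by Lemma \ref{vanlem} the function
$c(f_1(z),\ldots,f_n(z))$ vanishes to order at least $\nu(c)/\kappa$ at
$z=0$. The Schwarz lemma gives
\begin{equation}\label{schwarz}
\|c(f_1(1),\ldots,f_n(1))\|\leq2^{-\nu(c)/\kappa}
\max_{|z|=2}\|c(f_1(z),\ldots,f_n(z))\|.
\end{equation}
We will choose the $f_i$ so that the left side is at least $1$ and the
maximum is $e^{O(n)}$.

\subsection{Coherent states}
For a unit vector $u\in\CC^{d+1}$, let $v_u=u^{\otimes k}\in H$. Let
$N_u\in F_1$ be the action on $H$ of the projection
$1-uu^*\in\mathfrak{gl}_{d+1}$. It is self-adjoint, with eigenvalues
$0,1,\ldots,k$ and kernel $\CC v_u$. Put
\[
R_u:=(1+N_u)^{-a},\qquad r(u,u'):=K\,\angle(u,u').
\]
Here $\angle(u,u')=\arccos|\langle u,u'\rangle|\in[0,\pi/2]$ is the
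Fubini--Study distance between the two lines. We use the same notation for
lines spanned by arbitrary nonzero vectors.

\begin{lemma}\label{declem}
With $r=r(u,u')$, we have
$\|R_uR_{u'}\|\leq e^{-r^2/40}+2(1+r^2/40)^{-a}$.
\end{lemma}
\begin{proof}
Let $\vartheta=\angle(u,u')$, $p=1-uu^*$, $p'=1-u'u'^*$, and
$0\leq\tau\leq1$. For a unit vector $x\in\CC^{d+1}$,
\[
\|e^{-\tau p'}x\|^2=1-(1-e^{-2\tau})\sin^2\angle(x,u'),
\]
and likewise for $p$ and $u$. The vector $x'=e^{-\tau p'}x$ satisfies
$\angle(x',u')\leq\angle(x,u')$. So either $\angle(x,u')\geq\vartheta/2$ or
$\angle(x',u)\geq\vartheta/2$. Since $1-e^{-2\tau}\geq\tau/2$ and
$\sin(\vartheta/2)\geq\vartheta/\pi$, we get
\[
\|e^{-\tau p}e^{-\tau p'}\|^2\leq1-\tau\vartheta^2/2\pi^2.
\]
Taking $k$-th tensor powers gives
$\|e^{-\tau N_u}e^{-\tau N_{u'}}\|\leq e^{-\tau r^2/40}$. The operators
$e^{-\tau N_u}$ are contractions for all $\tau\geq0$. Hence, for arbitrary
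$\tau,\tau'\geq0$,
\[
\|e^{-\tau N_u}e^{-\tau'N_{u'}}\|\leq e^{-\min(\tau,\tau',1)r^2/40}
\leq e^{-r^2/40}+e^{-\tau r^2/40}+e^{-\tau'r^2/40}.
\]
Now integrate in $\tau$ and $\tau'$, using
$R_u=\frac1{(a-1)!}\int_0^\infty\tau^{a-1}e^{-\tau}e^{-\tau N_u}\,d\tau$.
\end{proof}

\begin{lemma}\label{unitlem}
For unit vectors $u,u'$, there is an admissible series $E_{u,u'}(z)$ with
$E_{u,u'}(1)=v_uv_{u'}^*$ such that, for $|z|\leq2$,
\[
\|R_u^{-1}E_{u,u'}(z)R_{u'}^{-1}\|\leq144\,e^{6r(u,u')}.
\]
\end{lemma}
\begin{proof}
We first approximate the projection $v_uv_u^*$. The formula
\[
P(k\sin^2\vartheta)=\Bigl(\frac{\sin2K\vartheta}{2K\sin\vartheta}\Bigr)^2
\]
defines a polynomial $P$ of degree $2K-1$. It satisfies $P(0)=1$, and
$0\leq P(x)\leq1/(4x)$ for $0<x\leq k$. Let $Q=P(N_u)^a\in F_\kappa$, and set
\[
\Pi_u(z):=zQ+\sum_{s\geq2}z^s(Q^s-Q^{s-1}).
\]
Then $\Pi_u(1)=\lim_sQ^s=v_uv_u^*$.

On the kernel of $N_u$, the coefficient of $z$ is $1$ and the others
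vanish. On an eigenspace with eigenvalue $x\geq1$, we have
$0\leq Q\leq1/4$ and $(1+x)^aQ\leq2^{-a}\leq1/4$. It follows that the
coefficient of $z^s$ in $R_u^{-1}\Pi_u(z)$ has norm at most $4^{1-s}$. So
$\Pi_u$ is admissible, commutes with $R_u$, and satisfies
$\|R_u^{-1}\Pi_u(z)\|\leq4$ for $|z|\leq2$.

Next we approximate a rotation. Let $r=r(u,u')$. Choose
$X\in\mathfrak u(d+1)$ of norm $r/K$ on $\CC^{d+1}$ such that
$e^Xu'\in\CC u$. On $H$ we have $\|X\|\leq Kr$. Let $s_0=\lceil8r\rceil$,
and define $W(z)=\sum_{s\geq s_0}W_sz^s$ by
\[
W_{s_0}=\sum_{j\leq Ks_0}\frac{X^j}{j!},\qquad
W_s=\sum_{K(s-1)<j\leq Ks}\frac{X^j}{j!}\quad(s>s_0).
\]
For $j>Ks_0$ we have $\|X^j/j!\|\leq(eKr/j)^j\leq(e/8)^j$. Hence
$\|W_s\|\leq2(e/8)^s$ for $s>s_0$. Since $e^X$ is unitary, also
$\|W_{s_0}\|\leq2$. Thus $W$ is admissible, $W(1)=e^X$, and for $|z|\leq2$,
\[
\|W(z)\|\leq2^{s_0+1}+2\sum_{s\geq1}(e/4)^s\leq4\cdot2^{8r}+5\leq9e^{6r}.
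\]
Take $E_{u,u'}=\Pi_uW\Pi_{u'}$, multiplied by a suitable scalar of absolute
value one.
\end{proof}

\subsection{A staircase of matrix units}\label{stairsec}
Fix $L$, depending only on $d$, so large that
\begin{equation}\label{Lchoice}
\sum_{\alpha\in\ZZ^{2d}\setminus0}
\exp\bigl(6L|\alpha|-L^2|\alpha|^2/8\bigr)\leq\frac12.
\end{equation}
Let $q=\lceil(n+1)^{1/2d}\rceil$. The grid $\{0,\ldots,q-1\}^{2d}$ has a
Hamiltonian path. So it contains distinct points
$\alpha_0,\ldots,\alpha_n$ with $|\alpha_i-\alpha_{i-1}|=1$. Regard them as
points of $\CC^d$, and set
\[
K:=\lceil Lq\sqrt{2d}\,\rceil=O(n^{1/2d}).
\]
Let $u_i$ be the unit vector obtained by normalizing $(1,L\alpha_i/K)$.
Abbreviate $v_i=v_{u_i}$, $R_i=R_{u_i}$, and $r_{ij}=r(u_i,u_j)$.

For $x,x'$ in the unit ball of $\CC^d$, the angle $\vartheta$ between
$(1,x)$ and $(1,x')$ satisfies $|x-x'|/2\leq\vartheta\leq|x-x'|$. The first
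inequality holds because
$\sin\vartheta\geq\frac12\|(1,x)\wedge(1,x')\|\geq\frac12|x-x'|$. The second
holds because radial projection of the segment from $(1,x)$ to $(1,x')$
onto the unit sphere does not increase its length. Therefore
\begin{equation}\label{dist}
\tfrac12L|\alpha_i-\alpha_j|\leq r_{ij}\leq L|\alpha_i-\alpha_j|.
\end{equation}

We now construct covectors dual to the $v_i$. The Gram matrix
$G_{ij}=v_i^*v_j$ satisfies
$|G_{ij}|=\cos^k(r_{ij}/K)\leq e^{-r_{ij}^2/2}$. The norm
\[
\|B\|_*:=\max_i\sum_j|B_{ij}|e^{6r_{ij}}
\]
is submultiplicative, by the triangle inequality. By \eqref{Lchoice} and
\eqref{dist}, $\|G-1\|_*\leq1/2$. So $G$ has an inverse $(g_{il})$, with
$\|G^{-1}\|_*\leq2$. The covectors $w_i=\sum_lg_{il}v_l^*$ satisfy
$w_iv_j=\delta_{ij}$.

Define admissible series
\[
f_i(z):=\sum_{l=0}^ng_{il}\,E_{u_{i-1},u_l}(z),\qquad1\leq i\leq n.
\]
Then $f_i(1)=v_{i-1}w_i$, so $f_i(1)f_j(1)=0$ unless $j=i+1$. Rescaling $c$
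and permuting its inputs do not change $\nu(c)$. We may therefore assume
that $c_{\mathrm{id}}=1$ and $|c_\sigma|\leq1$ for all $\sigma$. Then
\begin{equation}\label{lower}
c(f_1(1),\ldots,f_n(1))=v_0w_n,
\end{equation}
which has norm at least $1$ because it sends $v_n$ to $v_0$.

Now let $|z|=2$. Since $r_{i-1,l}\leq L+r_{il}$, Lemma \ref{unitlem} lets us
write
\[
f_i(z)=\sum_lR_{i-1}T_{il}R_l,\qquad
\sum_l\|T_{il}\|\leq B_1:=288\,e^{6L}.
\]
By Lemma \ref{declem} and \eqref{dist}, for each $l$,
\[
\sum_j\|R_lR_j\|\leq B_2:=\sum_{\alpha\in\ZZ^{2d}}
\Bigl(e^{-L^2|\alpha|^2/160}+2\bigl(1+L^2|\alpha|^2/160\bigr)^{-a}\Bigr).
\]
This sum converges because $2a>2d$. Both $B_1$ and $B_2$ depend only on $d$.

We bound the sum over permutations by the sum over all words
$(i_1,\ldots,i_n)\in\{1,\ldots,n\}^n$. Using $\|R_j\|\leq1$ at the two ends
of each product,
\[
\|c(f_1(z),\ldots,f_n(z))\|\leq
\sum_{i_1,l_1,\ldots,i_n,l_n}\ \prod_{j=1}^n\|T_{i_jl_j}\|
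\prod_{j=1}^{n-1}\|R_{l_j}R_{i_{j+1}-1}\|\leq nB_1^nB_2^{n-1}.
\]
For the last inequality, sum over $l_n,i_n,l_{n-1},\ldots,i_1$, in that
order. Together with \eqref{schwarz} and \eqref{lower}, this gives
\[
\nu(c)\leq2(d+1)K\bigl(\log_2n+n\log_2(B_1B_2)\bigr)=O(n^{1+1/2d}).
\]
This proves Theorem \ref{ordthm}. \qed

\subsection{Proof of Corollary \ref{picor}}
An algebra with a nonzero identity of degree $n$ has a nonzero multilinear
identity of degree at most $n$. A nonzero $c\in\CC[S_n]$ is an identity of
$(\cO_V[\hbar]/(\hbar^m),\star)$ if and only if $\nu(c)\geq m$. So the least
degree of an identity is the least $n$ for which
$\max_{0\neq c\in\CC[S_n]}\nu(c)\geq m$. By Theorem \ref{ordthm}, this
maximum is $\Theta(n^{(2d+1)/2d})$, and the result follows. \qed

\begin{thebibliography}{EGPRS}
\bibitem[AL]{AL} S.~A. Amitsur and J.~Levitzki, \emph{Minimal identities
for algebras}, Proc. Amer. Math. Soc. \textbf{1} (1950), 449--463.

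\bibitem[CM]{CM} E.~Carlsson and A.~Mellit, \emph{A proof of the shuffle
conjecture}, J. Amer. Math. Soc. \textbf{31} (2018), 661--697.

\bibitem[CO]{CO} E.~Carlsson and A.~Oblomkov, \emph{Affine Schubert calculus
and double coinvariants}, arXiv:1801.09033.

\bibitem[DMS]{DMS} V.~Dotsenko, F.~Mashurov, and B.~Sartayev,
\emph{Invariant operations on vector fields on the line are Lie
polynomials}, arXiv:2611.11900.

\bibitem[DY]{DY} A.~Dzhumadil'daev and D.~Yeliussizov, \emph{Path
decompositions of digraphs and their applications to Weyl algebra},
arXiv:1408.6764.

\bibitem[EGPRS]{EGPRS} P.~Etingof, S.~Gong, A.~Pacchiano, Q.~Ren, and
T.~Schedler, \emph{Computational approaches to Poisson traces associated to
finite subgroups of $\Sp_{2n}(\CC)$}, arXiv:1101.5171.

\bibitem[FF]{FF} B.~L. Feigin and D.~B. Fuchs, \emph{Homology of the Lie
algebra of vector fields on the line}, Funct. Anal. Appl. \textbf{14}
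(1980), 201--212.

\bibitem[FKK]{FKK} B.~Feigin, A.~Kanel-Belov, and A.~Khoroshkin, \emph{On
Noetherianity of tensor modules and homology of subalgebras of vector
fields}, arXiv:2211.08510.

\bibitem[Hai]{Hai} M.~Haiman, \emph{Vanishing theorems and character
formulas for the Hilbert scheme of points in the plane}, Invent. Math.
\textbf{149} (2002), 371--407.

\bibitem[HL]{HL} J.~Haglund and N.~Loehr, \emph{A conjectured combinatorial
formula for the Hilbert series for diagonal harmonics}, Discrete Math.
\textbf{298} (2005), 189--204.

\bibitem[HO]{HO} A.~G. Hawkes and D.~Oakes, \emph{A cluster process
representation of a self-exciting process}, J. Appl. Probab. \textbf{11}
(1974), 493--503.

\bibitem[Mat]{Mat} O.~Mathieu, \emph{The symplectic operad}, Functional
analysis on the eve of the 21st century, Vol.~1, Progr. Math. 131,
Birkh\"auser, 1995, 223--243.

\bibitem[NS]{NS} N.~Nisan and M.~Szegedy, \emph{On the degree of Boolean
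functions as real polynomials}, Comput. Complexity \textbf{4} (1994),
301--313.

\bibitem[RS]{RS} Q.~Ren and T.~Schedler, \emph{On the asymptotic
$S_n$-structure of invariant differential operators on symplectic
manifolds}, arXiv:1006.0268.
\end{thebibliography}
\end{document}
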